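\documentclass{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ha}{\mathscr{H}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Stop}{Stop}
\DeclareMathOperator{\Next}{Next}
\DeclareMathOperator{\BWGL}{BWGL}
\DeclareMathOperator{\UW}{UW}

\title[$d$-dimensional TST in Banach spaces]{A sharp $d$-dimensional Travelling Salesman Theorem for arbitrary subsets of Hilbert and Banach spaces}
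\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every closed bounded subset $E$ of a Hilbert space satisfies
\[ \diam(E)^d+\sum_Q\beta_E(Q)^2\ell(Q)^d\sim \Ha^d(E)+\BWGL(E)\sim\inf_{\Sigma\supseteq E}\Ha^d(\Sigma). \]
Here $\beta_E$ is a variant of the Azzam--Schul $\beta$-number, $\BWGL(E)$ counts the balls in which $E$ is not bilaterally flat, and $\Sigma$ runs over compact sets whose balls have large Urysohn width. No lower regularity is assumed, and the constants do not depend on the ambient dimension. In a Banach space, the upper bound for the sum holds with exponent $q$ if and only if the space has martingale cotype $q$, and the lower bound holds with exponent $s$ if and only if it has martingale type $s$. The range of $L^p$ averages allowed in $\beta_E$ is also optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

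Let $X$ be a real Banach space and let $d$ be an integer with $1\le d<\dim X\le\infty$. Given $E\subseteq X$, one would like to compute the least area of a $d$-dimensional surface through $E$ from the flatness of $E$ at all locations and scales.

Throughout, $E$ is closed, bounded and has at least two points, and balls are closed. Fix $\rho\in(0,1/100]$, which we treat as an absolute constant. Let $k_0$ be the largest integer with $\rho^{k_0}>\diam E$, and for $k\ge k_0$ let $X_k$ be a maximal $\rho^k$-separated subset of $E$. A \emph{cube} of generation $k$ is a pair $Q=(x_Q,k)$ with $x_Q\in X_k$. We put $\ell(Q)=\rho^k$ and $B_Q=B(x_Q,\ell(Q))$, and write $\D_k$ for the cubes of generation $k$ and $\D=\bigcup_k\D_k$. For a ball $B$ of radius $r$ and a $d$-plane $L$, Jones' number is
\[ \beta_E^{d,\infty}(B,L)=\frac1r\sup_{x\in E\cap B}\dist(x,L). \]
For this and every other $\beta$-number, omitting $L$ means taking the infimum over $L$.

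When $d=1$ and $X$ is a Hilbert space, the question is answered by the Analyst's Travelling Salesman Theorem (TST) of Jones \cite{Jo90}, Okikiolu \cite{Ok} and Schul \cite{Sc} (see also \cite{BM2,Kr}). For large $A$, the shortest connected set containing $E$ has length comparable to $\diam E+\sum_Q\beta^{1,\infty}_E(AB_Q)^2\ell(Q)$. Badger and McCurdy \cite{BM1,BM2} extended the two inequalities to Banach spaces, with exponents given by the power types of smoothness and convexity.

In higher dimensions the supremum has to be replaced by an average. David and Semmes \cite{DS91,DS93} did this for Ahlfors regular sets. Azzam and Schul \cite{AS} treated \emph{lower content regular} sets, that is, sets with $\Ha^d_\infty(E\cap B(x,r))\gtrsim r^d$ for $x\in E$ and $r\le\diam E$. Their coefficient is
\begin{equation}\label{e:AS}
\check\beta_E^{d,p}(B,L)^p=\frac1{r^{d+p}}\int_0^r\Ha^d_\infty(E_t)\,t^{p-1}\,dt,\qquad E_t=\{x\in E\cap B:\dist(x,L)>t\}.
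\end{equation}
Holes in $E$ are accounted for as follows. Call $Q$ \emph{$(\Lambda,\ve)$-bad} if there is no $d$-plane $L$ with
\[ \max\Big\{\sup_{x\in E\cap\Lambda B_Q}\dist(x,L),\ \sup_{y\in L\cap\Lambda B_Q}\dist(y,E)\Big\}<\ve\Lambda\ell(Q), \]
and let $\BWGL(E,\Lambda,\ve)$ be the sum of $\ell(Q)^d$ over the bad cubes. Set $p(d)=2d/(d-2)$ for $d>2$ and $p(d)=\infty$ for $d\le2$. Our starting point is Hyde's dimension-free form of the Azzam--Schul theorem, which we quote for a whole bounded set.

\begin{thm}[Hyde \cite{Hy21}]\label{t:Hyde}
Let $E$ be a lower content regular subset of a Hilbert space and $1\le p<p(d)$. If $A$ and $\Lambda$ are large and $\ve$ is small, then
\[ \diam(E)^d+\sum_{Q\in\D}\check\beta^{d,p}_E(AB_Q)^2\ell(Q)^d\sim\Ha^d(E)+\BWGL(E,\Lambda,\ve). \]
\end{thm}

Unlike the theory for curves, this needs a hypothesis on $E$, involves no covering surface, and is confined to Hilbert space. In $\R^n$, Villa \cite{Vi} supplied covering surfaces and Hyde \cite{Hy20} removed the hypothesis, in both cases with constants depending on $n$. It is conjectured in \cite{Hy20} that the results of that paper hold in Hilbert space. We remove all three restrictions.

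We need a $\beta$-number which sees sets of zero content. Let
\[ \Ha^d_{t,\infty}(F)=\inf\Big\{\sum_i r_i^d: F\subseteq\bigcup_iB(x_i,r_i),\ r_i\ge t\Big\}. \]

\begin{defn}
For $1\le p<\infty$ and $B,L,E_t$ as in \eqref{e:AS}, put
\[ \beta_E^{d,p}(B,L)^p=\frac1{r^{d+p}}\int_0^r\Ha^d_{t,\infty}(E_t)\,t^{p-1}\,dt. \]
For $1\le p\le\infty$ and $u\ge1$, put
\[ J_{u,p}(E)=J_{u,p}(E,A)=\diam(E)^d+\sum_{Q\in\D}\beta_E^{d,p}(AB_Q)^u\ell(Q)^d. \]
\end{defn}

The integrand is measurable because $t^{-d}\Ha^d_{t,\infty}(E_t)$ is non-increasing. We always have $\check\beta\lesssim\beta$, and the two are equivalent on lower content regular sets (Lemma \ref{l:LCR}).

We also need a class of surfaces. The \emph{Urysohn width} $\UW(K)$ of a compact set $K$ is the infimum of those $w$ for which there is a continuous map from $K$ to a $(d-1)$-dimensional simplicial complex whose fibres have diameter at most $w$.

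\begin{defn}
A compact set $\Sigma\subseteq X$ with more than one point is a \emph{$c$-surface} if $\UW(\Sigma\cap B(x,r))\ge cr$ for all $x\in\Sigma$ and $0<r\le\diam\Sigma$.
\end{defn}

For $d=1$ every continuum is a $1$-surface. For any $d$, bi-Lipschitz images of $[0,1]^d$ are surfaces. In the statements below $A\ge10/\rho$, and $c(d)>0$ is a small constant.

\begin{thm}\label{t:Hilbert}
Let $X$ be a Hilbert space and $1\le p<p(d)$; if $d=1$ we also allow $p=\infty$. Let $\Lambda\ge5$, $0<\ve\le\rho/(4\Lambda)$ and $0<c\le c(d)$. Then every closed bounded $E\subseteq X$ satisfies
\[ J_{2,p}(E)\sim\Ha^d(E)+\BWGL(E,\Lambda,\ve)\sim\inf\{\Ha^d(\Sigma):\Sigma\supseteq E\text{ is a $c$-surface}\}, \]
with constants depending only on $d,p,A,\Lambda,\ve$ and $c$.
\end{thm}

This is the case $q=s=2$ of the next two theorems. Martingale type and cotype are recalled in Section \ref{s:mart}. For $1<r<\infty$, the space $L^r$ has martingale type $\min\{r,2\}$ and martingale cotype $\max\{r,2\}$, and every Banach space has martingale type $1$. Write
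\[ \sigma=\sigma(p,q)=1+\frac dp-\frac dq. \]

\begin{thm}\label{t:upper}
Suppose $X$ has martingale cotype $q\in[2,\infty)$, and let $p\in[1,\infty]$ satisfy $\sigma(p,q)>0$.
\begin{enumerate}
\item If $E$ is contained in a $c$-surface $\Sigma$, then $J_{q,p}(E)\lesssim\Ha^d(\Sigma)$.
\item If $\Lambda\ge5$ and $0<\ve\le\rho/(4\Lambda)$, then $J_{q,p}(E)\lesssim\Ha^d(E)+\BWGL(E,\Lambda,\ve)$.
\end{enumerate}
The constants depend only on $d,p,q,A,c$ and the cotype constant.
\end{thm}

\begin{thm}\label{t:lower}
Suppose $X$ has martingale type $s\in[1,2]$, and let $p\in[1,\infty]$, $\Lambda\ge1$ and $\ve>0$. If $J_{s,p}(E)<\infty$, then $E$ is contained in a connected $c(d)$-surface $\Sigma$ with
\[ \Ha^d(\Sigma)+\BWGL(E,\Lambda,\ve)\lesssim J_{s,p}(E). \]
The constant depends only on $d,p,s,A,\Lambda,\ve$ and the type constant.
\end{thm}

None of the exponents can be improved, in any space.

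\begin{thm}\label{t:sharp}
Let $1<q,s<\infty$ and $1\le p\le\infty$.
\begin{enumerate}
\item If $J_{q,p}(\Sigma)\lesssim\Ha^d(\Sigma)$ for all $c(d)$-surfaces $\Sigma\subseteq X$, then $X$ has martingale cotype $q$ and $\sigma(p,q)>0$.
\item If $\Ha^d(E)\lesssim J_{s,p}(E)$ for all compact $E\subseteq X$, then $X$ has martingale type $s$.
\end{enumerate}
\end{thm}

\begin{rem}
By Lemmas \ref{l:LCR} and \ref{l:A}, Theorem \ref{t:Hilbert} contains Theorem \ref{t:Hyde}. For $d=1$ and $p=\infty$, Theorems \ref{t:upper} and \ref{t:lower} give back the results on curves quoted above, up to the choice of $\rho$ and $A$. Theorem \ref{t:Hilbert} provides the Hilbert space TST for general sets asked for in \cite{Hy20}. Our coefficient differs from the one in \cite{Hy20}, and our surfaces are defined differently from those in \cite{Vi}; we do not compare the definitions.
\end{rem}

Edelen, Naber and Valtorta \cite{ENV} bound measures in Banach spaces by $\beta$-sums with exponent $1$, and with the power type of smoothness when $d=1$. They show that for $d\ge2$ this gain in the exponent fails for bi-Lipschitz parametrisations, and they suggest that it fails for measure bounds too. Theorem \ref{t:lower} shows that for the sums considered here the gain persists for every $d$.

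\subsection{Structure of the paper}
Section \ref{s:prelim} contains preliminaries. Theorem \ref{t:upper} is proved in Section \ref{s:upper}. We first stop so as to make $E$ look Ahlfors regular, adapting the Frostman argument of Azzam and Villa \cite{AV}. The main new step is Lemma \ref{l:piece}, which turns Urysohn width directly into a large bi-Lipschitz piece. It takes the place of the quasiminimal sets used in \cite{DS00,Da,Vi}, which depend on the ambient dimension. The use of a maximal function to control the fibres of a map is familiar from \cite{JKV}, and the selection at the end of that lemma is in the spirit of \cite{Jo88,MO}. In Section \ref{s:lower} we prove Theorem \ref{t:lower} by a corona construction modelled on \cite{DS91}, with martingale type in place of orthogonality. Theorem \ref{t:sharp} is proved in Section \ref{s:sharp}.

\section{Preliminaries}\label{s:prelim}

We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on the parameters of the statement being proved, and $a\sim b$ if $a\lesssim b\lesssim a$. The symbol $C_d$ denotes a constant depending only on $d$, which may change between occurrences. We use $|\cdot|$ for norms and for Lebesgue measure in $\R^d$. For a family of cubes, $\|\mathscr C\|=\sum_{Q\in\mathscr C}\ell(Q)^d$. We often use that the supremum and the mean of the norm of an affine map over a cube of $\R^d$ are comparable.

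\subsection{Cubes and planes}
A \emph{tree structure} gives each $Q\in\D_k$, $k>k_0$, a parent $Q^{(1)}\in\D_{k-1}$ in such a way that
\begin{equation}\label{e:tree}
|x_Q-x_{Q^{(1)}}|\le\tfrac32\rho^{k-1},\qquad Q^{(1)}=R\ \text{ whenever } R\in\D_{k-1}\text{ and }|x_Q-x_R|\le\tfrac13\rho^{k-1}.
\end{equation}
Tree structures exist because $X_{k-1}$ is maximal and separated, and in any of them every cube has a child. Write $Q\preceq R$ if $Q$ equals $R$ or descends from it, and $Q\prec R$ if also $Q\ne R$. An \emph{antichain} is a family of pairwise incomparable cubes. Since $\rho\le1/100$, \eqref{e:tree} gives:
\begin{itemize}
\item[(T1)] if $Q\preceq R$ and $\lambda\ge2$, then $\lambda B_Q\subseteq\lambda B_R$;
\item[(T2)] if $\ell(Q)\le\ell(R)$ and $|x_Q-x_R|\le\ell(R)/4$, then $Q\preceq R$.
\end{itemize}

Passing to nearest points and comparing volumes gives the following packing bound (compare \cite{ENV}).
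\begin{itemize}
\item[(P)] Let $j\le d$ and $t\le r$. A $t$-separated set which lies in a ball of radius $r$ and within $t/4$ of a $j$-plane has at most $C_d(r/t)^j$ points.
\end{itemize}

Let $\pi:X\to\R^d$ be bounded and linear. A \emph{section} is an affine map $a:\R^d\to X$ with $\pi\circ a=\mathrm{id}$. For any section and any $x\in X$,
\begin{equation}\label{e:section}
|x-a(\pi x)|\le(1+\|\pi\|\|Da\|)\dist(x,a(\R^d)).
\end{equation}
By Auerbach's lemma and the Hahn--Banach theorem, every $d$-plane is the image of a section $a$ of some $\pi$ with $\|\pi\|,\|Da\|\le\sqrt d$.

\begin{lem}\label{l:planes}
Let $a$ be a section with $\|\pi\|,\|Da\|\le\lambda$. Let $y_0,\dots,y_d\in B(y_0,\lambda r)$, where each $y_i$, $i\ge1$, is at distance at least $r/\lambda$ from the affine span of its predecessors. Suppose every $y_i$ is within $\delta r$ of both $a(\R^d)$ and a $d$-plane $L$. If $\delta$ is small in terms of $d$ and $\lambda$, then $L$ is the image of a section $a'$ with
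\[ |a'(z)-a(z)|\lesssim_{d,\lambda}\delta(r+|z-\pi y_0|),\qquad z\in\R^d. \]
\end{lem}

\begin{proof}
Estimating $t_d,t_{d-1},\dots$ in turn gives $|\sum t_i(y_i-y_0)|\gtrsim r\max|t_i|$. Choose $y_i'\in L$ within $\delta r$ of $y_i$ and put $z_i=\pi y_i'$. By \eqref{e:section}, $|a(z_i)-y_i'|\lesssim\delta r$. For small $\delta$ it follows that
\[ \Big|\sum t_i(z_i-z_0)\Big|\gtrsim\Big|\sum t_i(a(z_i)-a(z_0))\Big|\gtrsim r\max|t_i|. \]
The affine map with $a'(z_i)=y_i'$ therefore exists and has the required properties.
\end{proof}

\subsection{$\beta$-numbers}

\begin{lem}\label{l:beta}
Let $B$ be a ball, $L$ a $d$-plane and $1\le p\le p'\le\infty$.
\begin{enumerate}
\item If $E\cap B\subseteq E'\cap B'$ and $r_B\le r_{B'}$, then $\beta^{d,p}_E(B,L)\le(r_{B'}/r_B)^{1+d/p}\beta^{d,p}_{E'}(B',L)$.
\item If $p<\infty$ and $b=\min\{1,\beta_E^{d,\infty}(B,L)\}$, then $b^{1+d/p}\lesssim\beta_E^{d,p}(B,L)\le b$.
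\item $\beta^{d,p}_E(B,L)\lesssim\beta_E^{d,p'}(B,L)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is immediate. Take $r_B=1$. Then $t^d\le\Ha^d_{t,\infty}(E_t)\le1$ for $t<b$, and $E_t=\emptyset$ for $b<t<1$. This gives (2), and (3) for $p'=\infty$. For $p'<\infty$, split the integral at $t=\beta^{d,p'}_E(B,L)$.
\end{proof}

\begin{lem}\label{l:LCR}
If $E$ is lower content regular, $p<\infty$ and $r_B\lesssim\diam E$, then
\[ \check\beta^{d,p}_E(B,L)\lesssim\beta^{d,p}_E(B,L)\lesssim\check\beta^{d,p}_E(2B,L). \]
\end{lem}

\begin{proof}
The first inequality is clear. For the second, let $t\le r_B$ and let $\{U_i\}$ cover the set $\{x\in E\cap2B:\dist(x,L)>t/2\}$. It suffices to show $\Ha^d_{t,\infty}(E_t)\lesssim\sum\diam(U_i)^d$. If $\diam U_i\ge t/4$, cover the $t$-neighbourhood of $U_i$ by a ball of radius $5\diam U_i$. Let $\{x_j\}$ be a maximal $t$-separated set among the points of $E_t$ not yet covered. Each set $E\cap B(x_j,t/4)$ is covered by the remaining $U_i$, and each of those meets at most one such ball. Lower regularity gives $\sum_jt^d\lesssim\sum\diam(U_i)^d$, and we add the balls $B(x_j,t)$ to the cover.
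\end{proof}

\begin{lem}\label{l:A}
Let $A'\ge A\ge10/\rho$ and fix a tree structure. Then $J_{u,p}(E,A')\sim J_{u,p}(E,A)$, and every cube $R$ satisfies
\begin{equation}\label{e:children}
\sum_{Q^{(1)}=R}\ell(Q)^d\lesssim\ell(R)^d+\sum_{Q^{(1)}=R}\beta^{d,p}_E(AB_Q)^u\ell(Q)^d.
\end{equation}
In particular, each $\D_k$ is finite if $J_{u,p}(E)<\infty$.
\end{lem}

\begin{proof}
The ball $AB_Q$ contains the centres of all siblings of $Q$. By (P) and Lemma \ref{l:beta}(2), there is $\kappa=\kappa(d)$ such that $\beta^{d,p}_E(AB_Q)\gtrsim1$ whenever $Q^{(1)}$ has more than $\kappa$ children. This proves \eqref{e:children}.

Choose $m$ with $A'\rho^m\le1$. Starting at $Q$, ascend to the first cube $Q^*\succeq Q$ which is the top cube, or is $m$ generations above $Q$, or whose parent has more than $\kappa$ children. The map $Q\mapsto Q^*$ is at most $(m+1)\kappa^m$-to-one. Unless $Q^*$ is the top cube, $\beta_E^{d,p}(A'B_Q)\lesssim\beta^{d,p}_E(AB_{Q^*})$. Hence $J_{u,p}(E,A')\lesssim J_{u,p}(E,A)$. The converse is Lemma \ref{l:beta}(1).
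\end{proof}

\subsection{Urysohn width and essential maps}
A ball of radius $r$ in a $d$-dimensional normed space has width at least $r$. Otherwise a partition of unity would give a continuous map of the ball into a finite union of $(d-1)$-simplices which moves points by less than $r$. By Brouwer's theorem, the image of such a map contains a neighbourhood of the centre.

\begin{thm}[Liokumovich, Lishak, Nabutovsky, Rotman \cite{LLNR}]\label{t:LLNR}
Every compact metric space $K$ satisfies $\UW(K)^d\le C_d\Ha^d_\infty(K)$.
\end{thm}

Let $K$ be compact and let $D\subseteq\R^d$ be a closed ball or cube. A continuous map $h:K\to D$ is \emph{essential} if no continuous map $K\to\partial D$ agrees with $h$ on $h^{-1}(\partial D)$. An essential map has the following properties.
\begin{itemize}
\item[(E1)] It is onto.
\item[(E2)] For every closed ball $D'\subseteq D$, the map $h:h^{-1}(D')\to D'$ is essential.
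\item[(E3)] If $K$ is a finite disjoint union of compact sets, then $h$ is essential on one of them.
\end{itemize}
If (E1) or (E2) failed, then $h$, after a modification on $h^{-1}(D')$ in the second case, would omit an interior point of $D$, and we could project radially from that point. Property (E3) is immediate.

\begin{lem}\label{l:FF}
Given $c,C>0$, there are $\delta_0,L>0$, depending only on $c,C$ and $d$, with the following property. Let $K\subseteq X$ be compact with $\UW(K)\ge c$. Suppose that for each $\delta\in[\delta_0,1]$, $K$ is covered by at most $C\delta^{-d}$ sets of diameter at most $\delta$. Then there are a compact set $K'\subseteq K$ and an $L$-Lipschitz map $h:X\to\R^d$ which restricts to an essential map $K'\to[0,1]^d$.
\end{lem}

\begin{proof}
This is a Federer--Fleming argument. Let $r=\min\{c,1\}/4$ and cover $K$ by balls $B(x_i,r)$, $1\le i\le N$, where $d<N\lesssim1$. Define $\Phi:K\to[0,1]^N$ by
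\[ \Phi_i(x)=\min\{1,(2-|x-x_i|/r)_+\}. \]
Call a continuous map $\Psi:K\to[0,1]^N$ \emph{admissible} if $\Psi_i(x)=\Phi_i(x)$ whenever $\Phi_i(x)\in\{0,1\}$. If $\Psi(x)=\Psi(x')$ and $x\in B(x_i,r)$, then $\Phi_i(x')\ne0$. So the fibres of an admissible map have diameter at most $3r<c$, and no admissible map takes values in the $(d-1)$-skeleton.

Suppose $\Psi$ is admissible and $L_n$-Lipschitz, with values in the $n$-skeleton, $n>d$. For $\delta\in[\delta_0,1]$, the $\delta$-neighbourhood of $\Psi(K)$ meets each $n$-face in a set of $n$-volume $\lesssim(L_n+1)^n\delta^{n-d}$. For a suitable $\delta=\delta(N,L_n,C)$, the concentric half of each $n$-face therefore contains a point at distance more than $\delta$ from $\Psi(K)$. Project radially from these points. This gives an admissible map into the $(n-1)$-skeleton, with Lipschitz constant bounded in terms of $N$, $L_n$ and $\delta$.

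Starting from $\Phi$, we reach an admissible Lipschitz map $\Psi$ into the $d$-skeleton. We take $\delta_0$ smaller than $r$ and all the values of $\delta$ used. If $\Psi:\Psi^{-1}(F)\to F$ were inessential for every $d$-face $F$, we could modify $\Psi$ face by face into an admissible map to the $(d-1)$-skeleton. So it is essential for some $F$. Put $K'=\Psi^{-1}(F)$ and extend $\Psi|_{K'}$ to $X$ coordinatewise.
\end{proof}

\subsection{Martingales and Dorronsoro's Theorem}\label{s:mart}
The space $X$ has \emph{martingale cotype} $q$ if the first inequality below holds for all $X$-valued martingales with $M_0=0$, and \emph{martingale type} $s$ if the second does:
\[ \sum_{n=1}^N\E|M_n-M_{n-1}|^q\lesssim\E|M_N|^q,\qquad \E|M_N|^s\lesssim\sum_{n=1}^N\E|M_n-M_{n-1}|^s. \]
By Pisier's theorem \cite{Pi}, it suffices to test these on dyadic martingales. They hold exactly when $X$ has an equivalent norm which is uniformly convex of power type $q$, respectively uniformly smooth of power type $s>1$.

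For $f:\R^d\to X$ and a dyadic cube $I\subseteq\R^d$, let
\[ \Omega_p(I)=\inf_{a\text{ affine}}\frac1{\ell(I)}\Big(\fint_{3I}|f-a|^p\Big)^{1/p}, \]
with the supremum in place of the average if $p=\infty$. The next lemma is a vector-valued form of Dorronsoro's Theorem \cite{Do}.

\begin{lem}\label{l:Dor}
Suppose $X$ has martingale cotype $q$, that $q\le p\le\infty$ and that $\sigma(p,q)>0$. If $f$ is Lipschitz and compactly supported, then $\sum_I\Omega_p(I)^q|I|\lesssim\Lip(f)^q|\supp f|$.
\end{lem}

\begin{proof}
Hyt\"onen and Naor \cite[Theorem 5]{HN} give affine maps $a_{z,t}$ with
\[ \int_{\R^d}\int_0^\infty\fint_{B(z,t)}|f-a_{z,t}|^q\,\frac{dt\,dz}{t^{q+1}}\lesssim\Lip(f)^q|\supp f|. \]
This implies the case $p=q$. In general, let $a_I$ be almost optimal for $\Omega_q(I)$. For $z\in3I$, let $I_i\ni z$ be the dyadic cube of side $2^{-i}\ell(I)$. Then $a_{I_i}(z)\to f(z)$, and comparing consecutive affine maps gives
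\[ |f(z)-a_I(z)|\lesssim\Omega_q(I)\ell(I)+\sum_{i\ge0}\Omega_q(I_i)\ell(I_i). \]
By Minkowski's inequality and the inclusion $\ell^q\subseteq\ell^p$,
\[ \Omega_p(I)|I|^{1/q}\lesssim\Omega_q(I)|I|^{1/q}+\sum_{i\ge0}2^{-i\sigma}\Big(\sum_{I'\subseteq3I,\ \ell(I')=2^{-i}\ell(I)}\Omega_q(I')^q|I'|\Big)^{1/q}. \]
Now take the $\ell^q$ norm in $I$.
\end{proof}

\begin{lem}\label{l:synth}
Suppose $X$ has martingale type $s$. Let $u_i:\R^d\to X$ be finitely many $C^2$ functions, with $u_i$ supported in a ball $B_i$ of radius $\lambda r_i$, where $r_i$ is a power of $\rho$. Assume that balls of equal radius have overlap at most $\lambda$, and that $|Du_i|+r_i|D^2u_i|\le\tau_i$. Then
\[ \int_{\R^d}\Big|\sum_iDu_i\Big|^s\lesssim_\lambda\sum_i\tau_i^sr_i^d. \]
\end{lem}

\begin{proof}
For $s=1$ this is the triangle inequality, so let $s>1$. Fix a partial derivative $\partial$. Let $g_k=\sum\partial u_i$ and $b_k^s=\sum\tau_i^sr_i^d$, both sums being over $r_i=\rho^k$. Let $\E_j$ denote averaging over the dyadic cubes of side $2^{-j}$, and put $\Delta_j=\E_{j+1}-\E_j$.

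If $2^{-j}\le\rho^k$, the bound on $D^2u_i$ gives $\|\Delta_jg_k\|_s\lesssim2^{-j}\rho^{-k}b_k$. Suppose $2^{-j}>\rho^k$ and $\ell(I)=2^{-j}$. Then $\int_I\partial u_i=0$ unless $B_i$ meets $\partial I$, and such balls cover a fraction $\lesssim2^j\rho^k$ of $I$. By H\"older's inequality, $\|\E_jg_k\|_s\lesssim(2^j\rho^k)^{1-1/s}b_k$, and the same bound follows for $\Delta_jg_k$. Martingale type and Schur's test now give
\[ \Big\|\sum_kg_k\Big\|_s^s\lesssim\sum_j\Big(\sum_k\|\Delta_jg_k\|_s\Big)^s\lesssim\sum_kb_k^s.\qedhere \]
\end{proof}

\section{Estimating curvature}\label{s:upper}

Both parts of Theorem \ref{t:upper} come from the following statement.

\begin{prop}\label{p:main}
Let $X,p,q$ be as in Theorem \ref{t:upper}, and let $\mathscr B$ be a family of balls centred on $E$. Suppose that for all $x\in E$ and $0<r\le\diam E$, the set
\[ (E\cap B(x,r))\cup\bigcup\{B\in\mathscr B:B\subseteq B(x,r)\} \]
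contains a compact set of width at least $cr$. Then
\[ J_{q,p}(E)\lesssim\m:=\Ha^d(E)+\sum_{B\in\mathscr B}r_B^d. \]
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:upper}]
For (1), extend each $X_k$ to a maximal net in $\Sigma$. Then $J_{q,p}(E)\le J_{q,p}(\Sigma)$ by Lemma \ref{l:beta}(1), and we apply the proposition to $\Sigma$ with $\mathscr B=\emptyset$.

For (2), we check the hypothesis with $\mathscr B=\{5B_R:R\text{ is bad}\}$. For each $j$, take a locally finite partition of unity $\{\theta_e\}_{e\in E}$ on $\{\dist(\cdot,E)<2\rho^j\}$, subordinate to the open balls of radius $2\rho^j$ about the points $e\in E$. Take also a continuous $\chi_j:X\to[0,1]$ which equals $1$ where $\dist(\cdot,E)\le\rho^j/2$ and $0$ where $\dist(\cdot,E)\ge\rho^j$. The map
\[ \phi_j(y)=y+\chi_j(y)\sum_e\theta_e(y)(e-y) \]
is continuous on $X$ and moves points by at most $2\rho^j$.

Suppose $\dist(y,E)\le\rho^j/2$, and choose $R\in\D_j$ with $y\in2B_R$. Then $\phi_j(y)$ is a convex combination of points of $E\cap4B_R$. If $R$ is not bad, $\phi_j(y)$ is within $\ve\Lambda\rho^j$ of the plane for $R$, and hence
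\begin{equation}\label{e:retract}
\dist(\phi_j(y),E)\le2\ve\Lambda\rho^j\le\rho^{j+1}/2.
\end{equation}

Given $x$ and $r$, choose $Q\in\D_k$ with $x\in B_Q$ and $\rho r/6<\rho^k\le r/6$. If $Q$ is bad, a flat $d$-dimensional disc of radius $\rho^k$ in $B_Q$ is the required compact set. Otherwise the plane for $Q$ contains a disc $D\subseteq2B_Q$ of radius $\rho^k$, all of whose points are within $\rho^{k+1}/2$ of $E$. On $D$, let $g=\lim_j\phi_j\circ\dots\circ\phi_{k+1}$. This map is continuous and moves points by at most $3\rho^{k+1}$, so $\UW(g(D))\ge\rho^k-6\rho^{k+1}\gtrsim r$.

Follow the orbit of a point $z\in D$. If \eqref{e:retract} holds at every step, then $g(z)\in E$. Otherwise, at the first step where it fails, the cube $R$ is bad and $g(z)\in5B_R\subseteq B(x,r)$. So $g(D)$ is the required set.
\end{proof}

The rest of the section proves Proposition \ref{p:main}. We may assume $\m<\infty$ and, by Lemma \ref{l:beta}(3), that $p\ge q$. By Theorem \ref{t:LLNR}, the measure $\Ha^d|_E+\sum_{\mathscr B}r_B^d\delta_{x_B}$ gives mass $\gtrsim r^d$ to each ball $B(x,r)$ in the hypothesis. Hence $\diam(E)^d\lesssim\m$ and $\|\D_k\|\lesssim\m$ for every $k$.

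Discard the top cube, split the other generations into residue classes modulo a fixed integer, and rescale. In this way we may assume that
\[ \rho\le\frac1{100A},\qquad\diam E\ge1, \]
and that the generations are $0,1,2,\dots$. We fix $n$, consider only the finitely many cubes of generation at most $n$, and prove bounds independent of $n$.

\subsection{The stopping-time regions}
Two cubes $Q,Q'$ of the same generation are \emph{neighbours} if $|x_Q-x_{Q'}|\le3A\ell(Q)$. A cube is its own neighbour, and parents of neighbours are neighbours. Given a family $\F\supseteq\D_n$ and $Q\notin\F$, let $\Stop(Q)$ be the set of maximal cubes of $\F$ below $Q$. Let $S(Q)$ be the set of cubes $Q'\preceq Q$ which lie strictly above a member of $\Stop(Q)$.

\begin{lem}\label{l:stop}
There are a tree structure and a family $\F\supseteq\D_n$ with $\|\F\|\lesssim\m$ such that the following hold for every $Q\notin\F$.
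\begin{enumerate}
\item The union of the balls $2B_P$, $P\in\Stop(Q)$, contains a compact set of width $\gtrsim\ell(Q)$. Also $\|\Stop(Q)\|\gtrsim\ell(Q)^d$.
\item If $\mathscr C$ is an antichain of children of neighbours of cubes in $S(Q)$, then $\|\mathscr C\|\lesssim\ell(Q)^d$.
\item A ball of radius $\lambda\rho^k$ contains the centres of $\lesssim_\lambda1$ cubes of $S(Q)\cap\D_k$.
\end{enumerate}
\end{lem}

\begin{proof}
For each $B\in\mathscr B$ with $\rho^n<r_B\le1$, choose a cube $R$ with $\rho\ell(R)<r_B\le\ell(R)$ and $B\subseteq2B_R$. Let $\F_0$ consist of these cubes and $\D_n$, so that $\|\F_0\|\lesssim\m$. For $Q\notin\D_n$, apply the hypothesis to the ball $\rho B_Q$. By (T2), in any tree structure the resulting compact set is covered by balls $2B_R$ with $R\in\F_0$ and $R\prec Q$. By (T1) and Theorem \ref{t:LLNR}, (1) therefore holds for every tree structure and every family containing $\F_0$. Let $c_1\le1$ be the constant in its second assertion, and put $M=2/(c_1\rho^d)$.

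\emph{The tree.} Call a cube \emph{crowded} if it has more than $M$ neighbours. For $k\ge1$, let $Y_k$ be a maximal $7A\rho^k$-separated set of centres of crowded cubes in $\D_k$. Each cube of $\D_k$ whose centre is within $10A\rho^k$ of $Y_k$ joins the \emph{group} of a nearest point of $Y_k$. Every group has more than $M$ members, and every neighbour of a crowded cube of $\D_k$ belongs to a group. Give all members of the group of $y$ the same parent, namely a cube of $\D_{k-1}$ with centre nearest to $y$. Give any other cube a parent with centre nearest to its own. As $10A\rho\le1/10$, \eqref{e:tree} holds.

\emph{The weights.} Working upwards from generation $n$, define a family $\F_1$ and weights $w$ as follows. If $Q\in\F_0$, or if the weights of the children of $Q$ add up to more than $2\ell(Q)^d$, put $Q$ in $\F_1$ and set $w(Q)=\ell(Q)^d$. Otherwise let $w(Q)$ be the sum of the weights of the children. By (1), applied to $\F_1$,
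\begin{equation}\label{e:w}
c_1\ell(Q)^d\le w(Q)\le2\ell(Q)^d\quad\text{for all }Q.
\end{equation}
For $Q\in\F_1$, the total weight of its children is $\|\mathscr C_Q\|$, where $\mathscr C_Q$ consists of the maximal cubes of $\F_1$ strictly below $Q$. The families $\mathscr C_Q$ are disjoint. Hence $\|\F_1\|\le\|\F_0\|+\frac12\|\F_1\|$, and so $\|\F_1\|\lesssim\m$. By \eqref{e:w}, the sum of $\ell^d$ over all children of cubes in $\F_1$ is at most $c_1^{-1}\|\F_1\|$. Also by \eqref{e:w}, a cube outside $\F_1$ has at most $M$ children. Thus the parent of every group lies in $\F_1$.

\emph{The family.} Let $\F$ consist of $\D_0$, all members of groups, and all neighbours of cubes in $\F_1$. A cube of $\F_1$ either has at most $M$ neighbours, or has all its neighbours in a group or in $\D_0$. Therefore $\|\F\|\lesssim\m$. A cube outside $\F$ has at most $M$ neighbours, and none of them is in $\F_1$.

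In (2), every strict ancestor of a member of $\mathscr C$, up to the generation of $Q$, is a neighbour of a cube in $S(Q)$. So $w$ is additive at all these ancestors, and $\sum_{\mathscr C}w\le2M\ell(Q)^d$. Now use \eqref{e:w}. For (3), choose $j$ with $\lambda\rho^j\le1$ and go up $j$ generations, or to $Q$ if it comes first. The ancestors obtained are mutual neighbours, so there are at most $M^{j+1}$ cubes in all.
\end{proof}

\subsection{A large bi-Lipschitz piece}

\begin{lem}\label{l:piece}
Let $Q_0\notin\F$. There are a family $\G\subseteq\Stop(Q_0)$ with $\|\G\|\gtrsim\ell(Q_0)^d$, and maps $h:X\to\R^d$ and $f:\R^d\to X$ with Lipschitz constants $\lesssim1$, such that $f(h(x_P))=x_P$ for all $P\in\G$.
\end{lem}

\begin{proof}
Rescale so that $\ell(Q_0)=1$. Write $\Stop=\Stop(Q_0)$, and let $S_j$ be the set of cubes in $S(Q_0)$ of side $\rho^j$. Let $K$ be the compact set from Lemma \ref{l:stop}(1), and let $m$ be a large constant. If some $P\in\Stop$ has $\ell(P)\ge\rho^m$, take $\G=\{P\}$ and constant maps. Otherwise, for each $j\le m$, the balls $2B_Q$ with $Q\in S_j$ cover $K$, and $\#S_j\lesssim\rho^{-jd}$ by Lemma \ref{l:stop}(2). If $m$ is large, Lemma \ref{l:FF} gives a compact set $K'\subseteq K$ and an $L$-Lipschitz map $h$, with $1\le L\lesssim1$, which is essential from $K'$ to $[0,1]^d$.

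\emph{Step 1: points with few preimages.} Let $V_Q=B(h(x_Q),3L\ell(Q))$, so that $V_P\subseteq V_Q$ when $P\preceq Q$. The function $\varphi=\sum_{P\in\Stop}\mathbf 1_{V_P}$ has integral $\lesssim1$ by Lemma \ref{l:stop}(2). By the maximal inequality, there are $\lambda\lesssim1$ and a set $G\subseteq[\frac14,\frac34]^d$ with $|G|\gtrsim1$ on which both $\varphi$ and its maximal function are at most $\lambda$. For $y\in G$ and $j\ge0$,
\begin{equation}\label{e:few}
\#\{P\in\Stop:y\in V_P\}\le\lambda,\qquad\#\{Q\in S_j:y\in V_Q\}\lesssim1.
\end{equation}
The second bound holds because, by Lemma \ref{l:stop}(1), each such $Q$ contributes $\gtrsim\rho^{jd}$ to the integral of $\varphi$ over $B(y,6L\rho^j)$.

\emph{Step 2: an essential preimage.} Fix $y\in G$ and let $D_j=B(y,\rho^j/4)$. We construct compact sets $K'=K_{-1}\supseteq K_0\supseteq K_1\supseteq\cdots$ such that $h:K_j\to D_j$ is essential for $j\ge0$. Given $K_{j-1}$, put $K_j'=K_{j-1}\cap h^{-1}(D_j)$. By (E2), $h:K_j'\to D_j$ is essential. If $K_j'$ meets $2B_P$ for some $P\in\Stop$ of side $\rho^j$, set $P(y)=P$ and stop.

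Otherwise $K_j'$ meets no ball $2B_P$ with $P\in\Stop$ and $\ell(P)\ge\rho^j$. It is then covered by the balls $2B_Q$, $Q\in S_j$, and each such ball which meets it has $y\in V_Q$. By \eqref{e:few} there are boundedly many of these. Merging those that intersect, we write $K_j'$ as a finite disjoint union of compact sets of diameter $\lesssim\rho^j$. By (E3), $h$ is essential on one of them, which we call $K_j$.

The process stops, since $S_j$ is empty for large $j$, and we have $y\in V_{P(y)}$. If $\ell(P(y))<\rho^j\le1$, then $K_j$ meets $2B_{P(y)}$, and $h(K_j)=D_j$ by (E1). We deduce that, for some $C_1\lesssim1$:
\begin{itemize}
\item[$(*)$] if $|z-y|+\ell(P(y))\le r\le1/4$, then there is $P'\in\Stop$ with $z\in V_{P'}$ and $|x_{P'}-x_{P(y)}|\le C_1r$.
\end{itemize}
To see this, take the largest $j$ with $\rho^j\ge4r$, a point $x\in K_j$ with $h(x)=z$, and $P'\in\Stop$ with $x\in2B_{P'}$. Then $\ell(P')<\rho^j$, and $(*)$ follows.

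\emph{Step 3: conflicts occur at few scales.} For $y,y'\in G$ put
\[ \Delta=|x_{P(y)}-x_{P(y')}|,\qquad r=|y-y'|+\ell(P(y))+\ell(P(y')). \]
Say that $y$ and $y'$ \emph{conflict} if $\Delta>C_2r$, where $C_2=\max\{2C_1,100/\rho\}$. Let $\mathcal J(y)$ be the set of $j\ge0$ such that $\rho^j>\ell(P(y))$ and some $P'\in\Stop$ satisfies
\[ y\in V_{P'},\qquad\rho^j\le|x_{P'}-x_{P(y)}|\le10\rho^{j-1}. \]
By \eqref{e:few}, $\#\mathcal J(y)\le2\lambda$. For $j\in\mathcal J(y)$, let $Q_j(y)\in S_j$ be the ancestor of $P(y)$.

Suppose $y$ and $y'$ conflict, and choose $j$ with $\rho\Delta/5<\rho^j\le\Delta/5$. As $\Delta\le4$, we have $j\ge0$ and $r\le1/4$. Also $\rho^j>r$. Applying $(*)$ to $y'$, with $z=y$, gives $P'$ with $y\in V_{P'}$ and $|x_{P'}-x_{P(y')}|\le\Delta/2$. Thus $\Delta/2\le|x_{P'}-x_{P(y)}|\le3\Delta/2$, and so $j\in\mathcal J(y)$. By symmetry, $j\in\mathcal J(y')$. Moreover $Q_j(y)$ and $Q_j(y')$ are distinct, and their centres are within $6\rho^{j-1}$ of each other.

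\emph{Step 4: selection.} The balls $V_{P(y)}$ cover $G$. By the Vitali covering lemma, there are points $y_1,\dots,y_N\in G$ such that the balls $V_{P(y_i)}$ are disjoint and $\sum_i\ell(P(y_i))^d\gtrsim1$. Mark the cubes of $S(Q_0)$ independently with probability $1/2$. Keep $y_i$ if, for each $j\in\mathcal J(y_i)$, the cube $Q_j(y_i)$ is marked and no other cube of $S_j$ with centre within $6\rho^{j-1}$ of its centre is marked. By Lemma \ref{l:stop}(3), each $y_i$ is kept with probability $\gtrsim1$. So for some marking, the family $\G=\{P(y_i):y_i\text{ is kept}\}$ has $\|\G\|\gtrsim1$.

By Step 3, no two kept points conflict. For distinct $P,P'\in\G$ this gives
\[ |x_P-x_{P'}|\lesssim|h(x_P)-h(x_{P'})|+\ell(P)+\ell(P')\lesssim|h(x_P)-h(x_{P'})|, \]
where the last step uses $V_P\cap V_{P'}=\emptyset$. Finally, a Lipschitz map from a subset of $\R^d$ to a Banach space extends to $\R^d$ with the loss of a factor $C_d$ \cite{JLS}. Apply this to $h(x_P)\mapsto x_P$.
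\end{proof}

\subsection{The $\beta$-numbers above the piece}

\begin{lem}\label{l:tree}
With $Q_0$ and $\G$ as in Lemma \ref{l:piece}, let $T$ be the set of cubes in $S(Q_0)$ which lie above a member of $\G$. Then
\[ \sum_{Q\in T}\beta^{d,p}_E(AB_Q)^q\ell(Q)^d\lesssim\ell(Q_0)^d. \]
\end{lem}

\begin{proof}
Assume $\ell(Q_0)=1$ and $x_{Q_0}=0$. After multiplying $f$ by a cut-off, we may assume it is supported in a ball of radius $\lesssim1$. Let $d_T(x)=\min_{Q\in T}(\ell(Q)+|x-x_Q|)$, a $1$-Lipschitz function. Every $x\in X$ is within $2d_T(x)$ of some $x_P$ with $P\in\G$, and so
\begin{equation}\label{e:fh}
|x-f(h(x))|\lesssim d_T(x).
\end{equation}
The term $Q=Q_0$ is at most $1$. From now on let $Q\in T\setminus\{Q_0\}$.

For $x\in E\cap AB_Q$ we have $d_T(x)\le(A+1)\ell(Q)<1$. Choose a cube $W_x$ with
\[ x\in B_{W_x},\qquad\ell(W_x)\le d_T(x)/10<\ell(W_x)/\rho. \]
Then $\ell(W_x)\le\ell(Q)$. Let $\W(Q)$ be the set of these cubes, and put $\W=\bigcup_Q\W(Q)$.

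\medskip\noindent\textbf{Claim 1:} $\|\W\|\lesssim1$.

The cube of $T$ which attains $d_T(x)$ has side at most $\ell(W_x)/\rho$. In particular $W_x$ has generation at most $n$. The ancestor of that cube of side $\ell(W_x)/\rho$ belongs to $T$, and its centre is within $14\ell(W_x)/\rho$ of the centre of $W_x^{(1)}$. So each member of $\W$ is a child of a neighbour of a cube in $T$. Each $W\in\W$ also satisfies $9\ell(W)\le d_T(x_W)\le11\ell(W)/\rho$. Hence, if $W\prec W'$ are both in $\W$, then $7\ell(W')\le11\ell(W)/\rho$, which forces $W'=W^{(1)}$. Thus $\W$ is a union of two antichains, and Lemma \ref{l:stop}(2) proves the claim.

\medskip
Choose a dyadic cube $I_Q\ni h(x_Q)$, of side $\sim\ell(Q)$, such that $3I_Q$ contains the $A\ell(Q)$-neighbourhood of $h(AB_Q)$. If $I_Q=I_{Q'}$, then $\ell(Q)\sim\ell(Q')$ and, by \eqref{e:fh}, $|x_Q-x_{Q'}|\lesssim\ell(Q)$. By Lemma \ref{l:stop}(3), the map $Q\mapsto I_Q$ has bounded multiplicity.

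\medskip\noindent\textbf{Claim 2:}
\[ \beta^{d,p}_E(AB_Q)^q\lesssim\Omega_p(I_Q)^q+\sum_{W\in\W(Q)}\Big(\frac{\ell(W)}{\ell(Q)}\Big)^{d+q\sigma}. \]

Let $a$ be almost optimal for $\Omega_p(I_Q)$. Comparing it with a constant map shows $\|Da\|\lesssim1$. Let $L$ be a $d$-plane containing $a(\R^d)$. For $x\in E\cap AB_Q$,
\[ \dist(x,L)\le|x-f(h(x))|+|(f-a)(h(x))|, \]
and the first term is $\lesssim\ell(W_x)$ by \eqref{e:fh}. This settles the case $p=\infty$, in which $d+q\sigma=q$.

Let $p<\infty$ and $0<t\le A\ell(Q)$. The points of $E_t$ with $|x-f(h(x))|>t/2$ are covered by the balls $B_W$ with $W\in\W(Q)$ and $\ell(W)\gtrsim t$. At the other points of $E_t$ we have $|(f-a)(h(x))|>t/2$. Let $\{z_i\}$ be a maximal $c't$-separated subset of their images under $h$, where $c'$ is a small constant. These points of $E_t$ are covered by the balls $B(f(z_i),t)$, and $|f-a|>t/4$ on the disjoint balls $B(z_i,c't/3)\subseteq3I_Q$. Therefore
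\[ \Ha^d_{t,\infty}(E_t)\lesssim|\{z\in3I_Q:|f(z)-a(z)|>t/4\}|+\sum_{W\in\W(Q),\ \ell(W)\gtrsim t}\ell(W)^d. \]
Integrating in $t$ gives
\[ \beta_E^{d,p}(AB_Q)^p\lesssim\Omega_p(I_Q)^p+\sum_{W\in\W(Q)}(\ell(W)/\ell(Q))^{d+p}. \]
The claim follows because $q/p\le1$ and $(d+p)q/p=d+q\sigma$.

\medskip
Multiply Claim 2 by $\ell(Q)^d$ and sum over $Q$. The first term contributes $\lesssim1$ by Lemma \ref{l:Dor}. By Lemma \ref{l:stop}(3), a given $W$ lies in $\W(Q)$ for boundedly many $Q$ of each generation, and these all have $\ell(Q)\ge\ell(W)$. As $\sigma>0$, the second term contributes $\lesssim\|\W\|\lesssim1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
Let $Q_1$ be a largest cube outside $\F$, and let $\G_1$ and $T_1$ be given by Lemmas \ref{l:piece} and \ref{l:tree}. In general, let $Q_i$ be a largest cube outside $\F\cup T_1\cup\dots\cup T_{i-1}$, with families $\G_i$ and $T_i$. Since $Q_i\in T_i$, we eventually exhaust all cubes.

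The families $\G_i\subseteq\F$ are disjoint. Indeed, if $P\in\G_i\cap\G_j$ with $i<j$, then $P\prec Q_j\preceq Q_i$ and so $Q_j\in T_i$, which is false. As all $\beta$-numbers are at most $1$,
\[ \sum_Q\beta^{d,p}_E(AB_Q)^q\ell(Q)^d\lesssim\|\F\|+\sum_i\ell(Q_i)^d\lesssim\|\F\|+\sum_i\|\G_i\|\lesssim\m. \]
Now let $n\to\infty$.
\end{proof}

\section{Estimating measure}\label{s:lower}

Here we prove Theorem \ref{t:lower}. Fix any tree structure. By Lemmas \ref{l:beta} and \ref{l:A}, we may take $p=1$ and $A$ as large as we wish, and every $\D_k$ is finite. Write $J=J_{s,1}(E)$. We choose $A$ large in terms of $d$ and $\Lambda$, an integer $m$ large in terms of $d$, and finally $\delta>0$ small in terms of everything else. Implicit constants are independent of $\delta$ unless we write $\lesssim_\delta$.

\subsection{Families of cubes}
For each $Q$, choose a $d$-plane $L_Q$ with
\[ b(Q):=\beta^{d,1}_E(AB_Q,L_Q)\le2\beta_E^{d,1}(AB_Q). \]
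This is possible even if the right side vanishes, since then $E\cap AB_Q$ lies in a $d$-plane. There are three types of cube.
\begin{itemize}
\item \emph{Type I}: some point of $E\cap AB_Q$ is farther than $\delta\ell(Q)$ from $L_Q$. Then $b(Q)\gtrsim_\delta1$ by Lemma \ref{l:beta}(2).
\item \emph{Type II}: $Q$ is not of type I, and $E\cap2B_Q$ lies within $\rho^m\ell(Q)/4$ of a $(d-1)$-plane.
\item \emph{Type III}: all other cubes. For these, a greedy choice gives points $y_0,\dots,y_d\in E\cap2B_Q$ in the general position required by Lemma \ref{l:planes}, with $r=\ell(Q)$ and $\lambda\lesssim1$.
\end{itemize}

To each cube $R$ we attach a \emph{block} $S(R)$. If $R$ has type I, let $S(R)=\{R\}$. If $R$ has type II, let $S(R)$ consist of the cubes $Q\preceq R$ with $\ell(Q)>\rho^m\ell(R)$. If $R$ has type III, choose $\pi$ and a section $a_R$ with image $L_R$ such that $\|\pi\|,\|Da_R\|\le\sqrt d$. Let $S(R)$ consist of those $Q\preceq R$ such that every $Q'$ with $Q\preceq Q'\preceq R$ has type III and $L_{Q'}$ is the image of a section $a_{Q'}$ of $\pi$ with
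\[ \|Da_{Q'}-Da_R\|\le1. \]
In all cases, let $\Next(R)$ be the set of cubes outside $S(R)$ whose parent is in $S(R)$. For type II, (P) with $j=d-1$ gives
\begin{equation}\label{e:thin}
\|S(R)\|\le C_d\ell(R)^d,\qquad\|\Next(R)\|\le C_d\rho^m\ell(R)^d.
\end{equation}

\begin{lem}\label{l:block}
Let $R$ have type III.
\begin{enumerate}
\item $\|\Next(R)\|\le C_d\ell(R)^d$.
\item There is a $C_d$-bi-Lipschitz image $\Gamma_R$ of a Euclidean $d$-ball of radius $\ell(R)$ such that $\dist(x_Q,\Gamma_R)\le\ell(Q)$ for all $Q\in S(R)$.
\item The sum of $\ell(P)^d$ over the type III cubes $P\in\Next(R)$ is
\[ \lesssim\sum_{Q\in S(R)}b(Q)^s\ell(Q)^d+\delta^{1/2}\ell(R)^d. \]
\item The sum of $\ell(Q)^d$ over the $(\Lambda,\ve)$-bad cubes $Q\in S(R)$ is $\lesssim\ell(R)^d$.
\end{enumerate}
\end{lem}

\subsection{The approximating graph}
This subsection proves Lemma \ref{l:block}. Write $S=S(R)$ and $S_k=S\cap\D_k$. We first show that, for $Q\in S$, $x\in E\cap2B_Q$ and $x'\in E\cap AB_R$,
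\begin{equation}\label{e:cone}
|x-x'|\le C_d(|\pi x-\pi x'|+\delta\ell(Q)).
\end{equation}
Let $Q'$ be the smallest cube with $Q\preceq Q'\preceq R$ and $x'\in AB_{Q'}$. Both points are within $\delta\ell(Q')$ of $L_{Q'}$, so \eqref{e:section} gives \eqref{e:cone} with $\ell(Q')$ in place of $\ell(Q)$. If $Q'\ne Q$, minimality gives $|x-x'|\ge\rho\ell(Q')$, and the last term can be absorbed.

\begin{proof}[Proof of (1)]
The family $\Next(R)$ is an antichain. By (T2) and \eqref{e:cone}, applied to parents, distinct $P,P'\in\Next(R)$ satisfy $|\pi x_P-\pi x_{P'}|\ge\max\{\ell(P),\ell(P')\}/C_d$. So there are disjoint cubes $V_P\subseteq\R^d$, centred at $\pi x_P$, of side $\ell(P)/C_d$. They all lie in a ball of radius $C_d\ell(R)$.
\end{proof}

For $Q\in S$, let $U_Q=B(\pi x_Q,2\sqrt d\Lambda\ell(Q))$. By \eqref{e:cone}, the balls $4U_Q$, $Q\in S_k$, have bounded overlap. Also by \eqref{e:cone}, if $A$ is large then
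\begin{equation}\label{e:lift}
x\in E\cap AB_R\ \text{ and }\ \pi x\in4U_Q\quad\Longrightarrow\quad x\in AB_Q.
\end{equation}
For $Q\in S_k$, $Q\ne R$, let $\mathcal N(Q)$ be the set of $Q'\in S_{k-1}$ with $3U_{Q'}\cap3U_Q\ne\emptyset$, and put
\[ \tau(Q)=\max_{Q'\in\mathcal N(Q)}\ \sup_{3U_Q}\frac{|a_Q-a_{Q'}|}{\ell(Q)}. \]
If $Q'\in\mathcal N(Q)$, then $4U_Q\subseteq4U_{Q'}$, and so $E\cap2B_Q\subseteq AB_{Q'}$ by \eqref{e:lift}. Lemma \ref{l:planes} now gives $\tau(Q)\lesssim\delta$.

\begin{proof}[Proof of (2)]
Take smooth functions $\theta_Q\ge0$, $Q\in S_k$, supported in $3U_Q$, with $|D^j\theta_Q|\lesssim\ell(Q)^{-j}$ for $j\le2$, whose sum is $1$ on $\bigcup_{Q\in S_k}2U_Q$. Start with $F_k=a_R$ at the generation of $R$, and for larger $k$ define
\[ F_k=F_{k-1}+\sum_{Q\in S_k}u_Q,\qquad u_Q=\theta_Q(a_Q-F_{k-1}). \]
Then $\pi\circ F_k=\mathrm{id}$, and $F_k=\sum_{S_k}\theta_Qa_Q$ on $\bigcup_{S_k}2U_Q$. Let $Q\in S_k$, $Q\neq R$. Since $3U_Q\subseteq2U_{Q^{(1)}}$, on $3U_Q$ we have
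\[ a_Q-F_{k-1}=\sum_{Q'\in\mathcal N(Q)}\theta_{Q'}(a_Q-a_{Q'}). \]
Hence, on $3U_Q$,
\begin{equation}\label{e:u}
|D^j(a_Q-F_{k-1})|+|D^ju_Q|\lesssim\tau(Q)\ell(Q)^{1-j}\lesssim\delta\ell(Q)^{1-j},\qquad j=0,1,2.
\end{equation}
So $F_k$ converges uniformly to a map $F$, and
\begin{equation}\label{e:Fa}
|F_k-a_Q|\lesssim\delta\ell(Q)\quad\text{on }3U_Q,\qquad\text{whenever }Q\in S\text{ and }\rho^k\le\ell(Q).
\end{equation}

Given $z$ and $k$, let $Q\in S$ be a smallest cube of generation at most $k$ with $z\in3U_Q$; if there is none, let $Q=R$. By \eqref{e:u}, $\|DF_k(z)-Da_Q\|\lesssim\delta$. Thus $F$ is $C_d$-Lipschitz, and it is $C_d$-bi-Lipschitz because $\pi\circ F=\mathrm{id}$. By \eqref{e:section} and \eqref{e:Fa}, $|x_Q-F(\pi x_Q)|\lesssim\delta\ell(Q)$ for $Q\in S$. We take $\Gamma_R=F(B(\pi x_R,2\sqrt d\,\ell(R)))$.
\end{proof}

To measure the holes in $E$, put
\[ \psi(z)=\dist(z,\pi(E\cap AB_R)),\qquad H(Q)=\int_{4U_Q}\Big(\frac{\psi(z)}{\ell(Q)}\Big)^{1/2}dz. \]
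On $4U_Q$ we have $\psi\lesssim\ell(Q)$. Summing a geometric series at each point $z\in4U_R$ gives
\begin{equation}\label{e:holes}
\sum_{Q\in S}H(Q)\lesssim\ell(R)^d.
\end{equation}

\begin{proof}[Proof of (3)]
We claim that for $Q\in S\setminus\{R\}$,
\begin{equation}\label{e:tau}
\tau(Q)^s\ell(Q)^d\lesssim\Big(b(Q)^s+\sum_{Q'\in\mathcal N(Q)}b(Q')^s\Big)\ell(Q)^d+\delta^{1/2}H(Q).
\end{equation}
Write $\ell=\ell(Q)$ and $\tau=\tau(Q)$, and assume $\tau>0$. Let $Q'$ and $z_0\in3U_Q$ attain $\tau$. Then $\|Da_Q-Da_{Q'}\|\le\tau$, and so $|a_Q-a_{Q'}|\ge\tau\ell/2$ on $B(z_0,\ell/2)\subseteq4U_Q$. Let $V=B(z_0,\ell/4)$.

If $\psi\ge\tau\ell$ on at least half of $V$, then $\tau^s\ell^d\lesssim\delta^{1/2}\tau^{1/2}\ell^d\lesssim\delta^{1/2}H(Q)$. Otherwise, for each $z$ in at least half of $V$ there is $x\in E\cap AB_R$ with $|\pi x-z|<\tau\ell\le\ell/4$. By \eqref{e:lift}, $x\in AB_Q\cap AB_{Q'}$. One of $|x-a_Q(\pi x)|$ and $|x-a_{Q'}(\pi x)|$ is at least $\tau\ell/4$. By \eqref{e:section}, $x$ is farther than $t_0=\tau\ell/C_d$ from $L_Q$ or from $L_{Q'}$.

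Let $E_t$ and $E_t'$ be the level sets in the definitions of $b(Q)$ and $b(Q')$. For $t_0/2\le t\le t_0$, we have shown that the $\tau\ell$-neighbourhood of $\pi(E_t\cup E_t')$ covers half of $V$. Since $t\sim\tau\ell$, this implies
\[ \Ha^d_{t,\infty}(E_t)+\Ha^d_{t,\infty}(E_t')\gtrsim\ell^d. \]
Integrating in $t$ gives $\tau\lesssim b(Q)+b(Q')$, and \eqref{e:tau} is proved.

Now let $P\in\Next(R)$ have type III, and put $Q=P^{(1)}$. By Lemma \ref{l:planes}, $L_P$ is the image of a section with $\|Da_P-Da_Q\|\lesssim\delta$. As $P\notin S$, it follows that $\|Da_Q-Da_R\|\ge1/2$. We have $V_P\subseteq3U_Q$. By \eqref{e:Fa} and the fundamental theorem of calculus, for large $k$ the mean of $D(F_k-a_Q)$ over $V_P$ has norm $\lesssim\delta$. Therefore
\[ \int_{V_P}|D(F_k-a_R)|^s\gtrsim\ell(P)^d. \]
The cubes $V_P$ are disjoint. By \eqref{e:u} and Lemma \ref{l:synth}, the sum in (3) is
\[ \lesssim\sup_k\int_{\R^d}|D(F_k-a_R)|^s\lesssim\sum_{Q\in S\setminus\{R\}}\tau(Q)^s\ell(Q)^d. \]
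Each $Q'$ lies in $\mathcal N(Q)$ for boundedly many $Q$, so \eqref{e:tau} and \eqref{e:holes} finish the proof.
\end{proof}

\begin{proof}[Proof of (4)]
Let $Q\in S$ be bad. Since $A\ge\Lambda$ and $\delta<\ve$, there is $y\in L_Q\cap\Lambda B_Q$ with $\dist(y,E)\ge\ve\ell(Q)/2$. Suppose $x\in E\cap AB_R$ and $|\pi x-\pi y|\le\ell(Q)$. By \eqref{e:lift} and \eqref{e:section},
\[ \ve\ell(Q)/2\le|x-y|\le C_d(\delta\ell(Q)+|\pi x-\pi y|). \]
For small $\delta$ this shows $\psi(\pi y)\gtrsim\ell(Q)$. As $\psi$ is $1$-Lipschitz and $\pi y\in U_Q$, we get $H(Q)\gtrsim\ell(Q)^d$. Now use \eqref{e:holes}.
\end{proof}

\subsection{The covering surface}
Let $\mathrm{Top}$ be the smallest family which contains the cube of generation $k_0$ and contains $\Next(R)$ whenever it contains $R$. The blocks $S(R)$, $R\in\mathrm{Top}$, partition $\D$.

\begin{lem}\label{l:top}
For suitable $m$ and $\delta$, we have $\|\mathrm{Top}\|\lesssim_\delta J$.
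\end{lem}

\begin{proof}
Let $t_1,t_2,t_3$ be the sums of $\ell(R)^d$ over the cubes of $\mathrm{Top}$ of types I, II, III and generation at most $n$. These sums are finite. We have $t_1\lesssim_\delta J$, and by \eqref{e:children} the same bound holds for the children of type I cubes. By \eqref{e:thin} and Lemma \ref{l:block},
\[ t_2\le C_\delta J+C_d\rho^mt_2+C_dt_3,\qquad t_3\le C_\delta J+C_d\rho^mt_2+C\delta^{1/2}t_3, \]
where $C$ is independent of $\delta$. Choose $m$ large and then $\delta$ small. This gives $t_2+t_3\lesssim_\delta J$, uniformly in $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
From now on $\delta$ is fixed. The bound for $\BWGL(E,\Lambda,\ve)$ follows from Lemma \ref{l:top}, \eqref{e:thin} and Lemma \ref{l:block}(4).

If $Q$ lies in the block of a type III cube $R\in\mathrm{Top}$, let $\Gamma(Q)=\Gamma_R$. For any other $Q$, let $\Gamma(Q)$ be a flat $d$-dimensional disc of radius $\ell(Q)$ centred at $x_Q$. Whenever $\Gamma(Q)\ne\Gamma(Q^{(1)})$, take in addition a flat disc of radius $C_d\ell(Q)$ which meets both. We call all these sets \emph{discs}, and let $\Sigma$ be the union of $E$ and the discs. Each disc comes from a cube $R$, is a $C_d$-bi-Lipschitz image of a Euclidean ball of radius $\ell(R)$, and lies in $C_dB_R$. By Lemma \ref{l:top} and \eqref{e:thin}, the discs have total measure $\lesssim J$.

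Since the nets are finite, $E$ is compact and only finitely many discs exceed any given size. So $\Sigma$ is compact. The union of the discs is connected and dense in $\Sigma$, so $\Sigma$ is connected.

Let $x\in E$. By (T1) and K\"onig's lemma, there is an infinite chain of cubes $Q$ with $x\in2B_Q$. If the chain ends up in one block, then $x$ lies on the disc of that block. Otherwise $x\in2B_R$ for arbitrarily small $R\in\mathrm{Top}$, and the set of such points is $\Ha^d$-null by Lemma \ref{l:top}. Hence $\Ha^d(\Sigma)\lesssim J$.

Finally, let $x\in\Sigma$ and $0<r\le\diam\Sigma$. We claim that $B(x,r/2)$ meets a disc of size at least $r/C_d$. If $\dist(x,E)>r/4$, the disc containing $x$ will do. Otherwise choose $Q$ with $r/C_d\le\ell(Q)\le r/8$ and $|x-x_Q|\le r/4+\ell(Q)$, and take $\Gamma(Q)$. It follows that $\Sigma\cap B(x,r)$ contains a $C_d$-bi-Lipschitz image of a ball of radius $r/C_d$. So $\Sigma$ is a $c(d)$-surface.
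\end{proof}

\section{Sharpness of the exponents}\label{s:sharp}

We now prove Theorem \ref{t:sharp}, decreasing $c(d)$ if necessary. Choose $\pi$ and a linear section, both of norm at most $\sqrt d$, and use them to write $X=\R^d\oplus Y$. Since $Y\ne\{0\}$, it suffices to prove that $Y$ has the relevant type or cotype.

A dyadic martingale in $Y$ has $M_0=0$ and $M_n-M_{n-1}=\epsilon_nv_n$ for $1\le n\le N$. Here the $\epsilon_n$ are independent random signs and $v_n$ is a function of $\epsilon_1,\dots,\epsilon_{n-1}$. Put $M^*=\max_n|M_n|$ and $S_u=(\sum_n|v_n|^u)^{1/u}$. We need Burkholder's good-$\lambda$ argument \cite{Bu}.

\begin{lem}\label{l:good}
Let $(U,W)$ be either $(M^*,S_u)$ or $(S_u,M^*)$. Suppose that for each $\gamma>0$ there is $\eta\in(0,1]$ such that $\Prob(U>1)\le\gamma$ for every dyadic martingale with $W\le\eta$ everywhere. Then $\E U^u\lesssim\E W^u$ for all dyadic martingales.
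\end{lem}

\begin{proof}
Write $U_n,W_n$ for the values up to time $n$. Start the martingale at the first $n$ with $U_n>\lambda$, and stop it at the first $n\ge0$ with $\max\{W_n,|v_{n+1}|\}>\eta\lambda/3$. Conditionally on the past at the starting time, the result $M'$ is a dyadic martingale with $W(M')\le\eta\lambda$. On the event $\{U>3\lambda,\ W\le\eta\lambda/6\}$ we never stop, and $U(M')>\lambda$. This event therefore has probability at most $\gamma\Prob(U>\lambda)$. Take $\gamma=3^{-u}/2$ and integrate against $\lambda^{u-1}d\lambda$.
\end{proof}

Given an integer $m\ge1$, realise $\epsilon_n$ as the Rademacher function on $[0,1]$ which alternates on intervals of length $2^{-mn}$. Define
\[ f_n(t)=\int_0^t\epsilon_nv_n,\qquad f=\sum_nf_n,\qquad\Sigma_f=\{z+f(z_1):z\in[0,1]^d\}. \]
On each dyadic interval of length $2^{1-mn}$, the function $f_n$ is a tent with slopes $\pm v_n$ which vanishes at the endpoints.

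\begin{proof}[Proof of Theorem \ref{t:sharp}(1)]
Suppose $M^*\le1$. Then $\Sigma_f$ is a $c(d)$-surface of measure $\lesssim1$, and so $J_{q,1}(\Sigma_f)\lesssim1$. Let $m$ be large. For each $n$ and each dyadic cube $I\subseteq[0,1]^d$ of side $2^{1-mn}$, choose $Q$ with $\ell(Q)\sim\ell(I)$ such that $2B_Q$ contains the part of $\Sigma_f$ above $I$. Each $Q$ is chosen boundedly often. We claim that, on $I$,
\begin{equation}\label{e:vn}
|v_n|\lesssim\gamma:=\beta^{d,1}_{\Sigma_f}(AB_Q,L)+2^{-m}\quad\text{for every $d$-plane }L.
\end{equation}
We may assume $\gamma$ is small, so that $\beta^{d,\infty}_{\Sigma_f}(AB_Q,L)\le1$. Since $|\pi(F)|\lesssim\Ha^d_{t,\infty}(F)$ for every set $F$, the mean of $\dist(z+f(z_1),L)$ over $I$ is $\lesssim\gamma\ell(I)$. On the two halves of $I$, the map $z+f(z_1)$ is within $2^{-m}\ell(I)$ of sections $a_\pm$ with $\partial_1a_+-\partial_1a_-=2v_n$. Now $\dist(a_\pm(z),L)$ is the norm of an affine map into a quotient of $X$. It is therefore $\lesssim\gamma\ell(I)$ on the whole of the corresponding half. Lemma \ref{l:planes}, applied to each half, gives $\|Da_+-Da_-\|\lesssim\gamma$. This is \eqref{e:vn}.

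Summing gives $\E S_q^q\lesssim1+N2^{-mq}$. Letting $m\to\infty$, we find that $\E S_q^q\lesssim1$ whenever $M^*\le1$. By Lemma \ref{l:good} and Doob's inequality, $\E S_q^q\lesssim\E|M_N|^q$ for all dyadic martingales. So $Y$ has martingale cotype $q$.

Now suppose $\sigma(p,q)\le0$. Fix a unit vector $v\in Y$ and a large integer $N$. Choose dyadic lengths $\delta_i\le1$, $1\le i\le N^d$, with $\delta_{i+1}<r_i:=\delta_i/N$. Let $\Sigma$ be the union of $[0,1]^d$ and the cubes $z+r_iv+[0,r_i]^d$, where $1\le i\le N^d$ and $z$ runs over the centres of the dyadic subcubes of $[0,1]^d$ of side $\delta_i$. Each small cube lies within $C_dr_i$ of the large one, so $\Sigma$ is a $c(d)$-surface. Also $\Ha^d(\Sigma)\lesssim1$.

Given $i$, $z$ and $k$ with $C_dr_i\le\rho^k\le\delta_i/C_d$, choose $Q\in\D_k$ with $z\in B_Q$. Different triples give different cubes. The set $\Sigma\cap2B_Q$ contains $z+r_iv$ and a $d$-cube of side $\sim\rho^k$ about $z$. By Lemma \ref{l:planes} and \eqref{e:section}, $\beta_\Sigma^{d,\infty}(AB_Q)\gtrsim r_i/\rho^k$. By Lemma \ref{l:beta}(2),
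\[ \beta_\Sigma^{d,p}(AB_Q)^q\ell(Q)^d\gtrsim(r_i/\rho^k)^{q\sigma}r_i^d\ge r_i^d. \]
Thus $J_{q,p}(\Sigma)\gtrsim\sum_i\delta_i^{-d}r_i^d\log N=\log N$, which is a contradiction for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}(2)]
Take $m=1$, and suppose $M^*\le K$ and $\E S_s^s\le1$. Then $\sup|f_n|\le2^{-n}\max|v_n|\le2^{-n(1-1/s)}$. So $\diam\Sigma_f\lesssim1$, independently of $K$. Since $\Sigma_f$ is the product of a polygonal curve and a cube, $\Ha^d(\Sigma_f)\gtrsim\int_0^1|f'|=\E|M_N|$.

Extend $f$ and $f_n$ by zero to $\R$. For a dyadic interval $I$, let $\omega(f,I)$ be the least uniform distance from $f$ to an affine map on $CI$, divided by $|I|$, where $C$ is a large constant depending on $d$ and $A$. As $f$ is $K$-Lipschitz, each $I$ with $|I|\sim\rho^k$ contains the first coordinate of $\pi x_Q$ for $\lesssim_K|I|^{1-d}$ cubes $Q\in\D_k$. For these cubes, $\beta^{d,p}_{\Sigma_f}(AB_Q)\lesssim\omega(f,I)$.

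Let $|I|=2^{-j}$. If $j\ge n$, then $\omega(f_n,I)\lesssim\max_{CI}|v_n|$, and $\omega(f_n,I)=0$ unless $CI$ contains a multiple of $2^{-n}$. If $j<n$, then $\omega(f_n,I)\le2^{j-n}\max_{CI}|v_n|$. In both cases
\[ \sum_{|I|=2^{-j}}\omega(f_n,I)^s|I|\lesssim2^{-|j-n|\min\{1,s-1\}}\E|v_n|^s. \]
By the inequalities of Minkowski and Young, $\sum_I\omega(f,I)^s|I|\lesssim\E S_s^s$. The hypothesis of the theorem now gives
\[ \E|M_N|\le C_1+C_K\E S_s^s, \]
where $C_1$ does not depend on $K$.

Consider any dyadic martingale with $S_s\le\eta\le\min\{1,2/K\}$. Stop it when its norm first exceeds $1$, multiply it by $K/2$, and apply the last inequality. We obtain
\[ \Prob(M^*>1)\le\frac{2}{K}\big(C_1+C_K(K\eta/2)^s\big). \]
The right side is as small as we like if we take $K$ large and then $\eta$ small. By Lemma \ref{l:good}, $\E|M_N|^s\lesssim\E S_s^s$ for all dyadic martingales. So $Y$ has martingale type $s$.
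\end{proof}

\end{document}
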